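\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Character varieties]{On three theorems of I.~Rapinchuk about character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give simpler proofs of I.~Rapinchuk's three theorems on the character varieties $X_n(\Gamma)$ of finitely generated groups. The linear lower bound for $\dim X_n(\Gamma)$ follows in a few lines by taking direct sums. The linear upper bound for elementary Chevalley groups, which we sharpen to an exact formula, and the realization of affine varieties as character varieties are obtained by applying the Jordan decomposition to the Steinberg relations.
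\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Throughout, $K$ is an algebraically closed field of characteristic $0$. The completely reducible $n$-dimensional representations over $K$ of a finitely generated group $\Gamma$, taken up to equivalence, are the points of an affine variety $X_n(\Gamma)$ defined over $\Q$, the {\it $n$-th character variety}. We write $\varkappa(\Gamma,n)$ for its dimension, and say that $\Gamma$ is {\it $SS$-rigid} if this dimension vanishes for every $n$.

In \cite{IR2}, I.~Rapinchuk proved three theorems about these varieties. We give a simpler proof of each of them, at full strength and with the same numbering. The first says that $\varkappa(\Gamma,n)$ either vanishes identically or grows at least linearly. We obtain it in a more precise form.

\begin{mainthm}\label{T:1}
For every finitely generated group $\Gamma$ and all $m,n\geq 1$,
$$
\varkappa(\Gamma,m+n)\geq \varkappa(\Gamma,m)+\varkappa(\Gamma,n).
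$$
In particular, if $\Gamma$ is not $SS$-rigid, say $\varkappa(\Gamma,m)>0$, then $\varkappa(\Gamma,n)\geq n/m-1$ for all $n\geq 1$.
\end{mainthm}

The proof of the linear bound in \cite[\S 4]{IR2}, which develops an argument of A.~Rapinchuk \cite{AR}, passes to subgroups of finite index. It uses a finiteness theorem for the Zariski closures of images of representations, a reduction to simple algebraic groups, and a density criterion in products of such groups. Our proof (\S\ref{S:1}) needs only the fact that the direct sum map has finite fibers. That fact is standard, see for instance \cite[Lemma 2.1]{MR} for quivers; the observation here is that it suffices.

The second theorem concerns groups for which the growth is no faster than linear. Let $G$ be the simply connected Chevalley--Demazure group scheme of a reduced irreducible root system $\Phi$ of rank at least $2$. For a commutative ring $R$, let $G(R)^+$ be the subgroup of $G(R)$ generated by the root elements $e_\alpha(r)$. The pair $(\Phi,R)$ is called {\it nice} if $2$ is invertible in $R$ when $\Phi$ is not simply laced, and $3$ is also invertible when $\Phi=\mathsf{G}_2$. By a theorem of Ershov, Jaikin-Zapirain and Kassabov \cite[Theorem 1.1]{EJK}, {\it if the ring $R$ is finitely generated, then $G(R)^+$ has Kazhdan's property {\rm (T)}, and in particular is finitely generated.} For such $R$, let $\delta(R)$ be the Krull dimension of $R\otimes_\Z\Q$, taken to be $0$ if this ring is zero. Let $d(\Phi)$ be the least dimension of a nontrivial rational representation of $G(K)$.

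\begin{mainthm}\label{T:2}
Let $(\Phi,R)$ be a nice pair with $R$ finitely generated, and let $\Gamma=G(R)^+$. Then for all $n\geq 1$,
$$
\varkappa(\Gamma,n)=\delta(R)\left\lfloor \frac{n}{d(\Phi)}\right\rfloor .
$$
In particular, $\varkappa(\Gamma,n)\leq c\cdot n$ with the constant $c=\delta(R)$, which depends only on $R$.
\end{mainthm}

The inequality $\varkappa(\Gamma,n)\leq c(R)\cdot n$ was proved in \cite{IR1} by estimating cohomology groups, and again in \cite[\S 5]{IR2} by a geometric argument.

The third theorem is about the varieties that occur as character varieties. It was preceded by a result of Kapovich and Millson \cite{KM}, who realized an open subset of any affine $\Q$-variety as an open subset of a character variety of an Artin group.

\begin{mainthm}\label{T:3}
For every affine variety $S$ defined over $\Q$, there is a finitely generated group $\Gamma$ with property {\rm (T)} such that $S$ is biregularly isomorphic over $\Q$ to $X_4(\Gamma)\setminus\{[\rho_0]\}$, where $\rho_0$ is the trivial representation.
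\end{mainthm}

The earlier proofs of Theorems \ref{T:2} and \ref{T:3} rest on the rigidity theorem of \cite{IR}, which uses the structure theory of algebraic rings and Stein's results on $K_2$. In \cite{IR2}, that theorem is then made uniform in the representation by means of property (T). Only completely reducible representations are relevant to character varieties, however, and in \S\ref{S:R} we describe these directly. The semisimple parts and the unipotent parts of the images of the root elements satisfy the Steinberg relations separately. The former generate a finite group, and the logarithms of the latter generate a product of copies of the Lie algebra of $G$. We use no result of \cite{IR}, \cite{IR1} or \cite{IR2}. Apart from textbook material, we quote only the above theorem of \cite{EJK}, and only in order to know that our groups are finitely generated and, in Theorem \ref{T:3}, Kazhdan.

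Several ideas in \S\ref{S:R} have earlier sources. The plan of splitting a representation into a rational and a finite factor directly from the commutator relations goes back to Steinberg's treatment of $SL_n(\Z)$ \cite{St2}. Completely reducible representations were described, on a subgroup of finite index, by Shenfeld \cite{Sh} for $SL_n(\Z[t_1,\dots,t_k])$ and in \cite{IR} in general. Lemma \ref{L:Finite} uses Tavgen's rank reduction argument \cite{Ta} (see also \cite{SSV}), and the computation in Lemma \ref{L:Lie} is familiar from the theory of current algebras and root-graded Lie algebras \cite{Ka}, \cite{BM}. In \S\ref{S:3}, the choice of $Sp_4$ and the recovery of coordinates from traces are taken from \cite{IR2}.

\section{Preliminaries on character varieties}\label{S:P}

We use the following standard facts \cite[Ch.~1]{LM}. The variety $X_n(\Gamma)$ is the categorical quotient of $\mathrm{Hom}(\Gamma,GL_n)$ by conjugation. It is obtained by extension of scalars from a variety over $\Q$, so $\varkappa(\Gamma,n)$ does not depend on $K$. A representation $\rho$ and its semisimplification define the same point $[\rho]$. The algebra $\Q[X_n(\Gamma)]$ is generated by the trace functions
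$$
\tau_\gamma([\rho])=\tr\rho(\gamma),\qquad \gamma\in\Gamma .
$$
(Inverses of determinants need not be adjoined, since $\det\rho(\gamma^{-1})$ is a polynomial in traces by Newton's identities.) Thus a map from a variety to $X_n(\Gamma)$ is regular if its composition with each $\tau_\gamma$ is regular.

The {\it trace field} of $\rho$ is the field generated over $\Q$ by all $\tr\rho(\gamma)$.

\begin{lemma}\label{L:Trace}
The number $\varkappa(\Gamma,n)$ is the largest transcendence degree over $\Q$ of the trace field of a representation $\Gamma\to GL_n(\C)$. The maximum is attained by a completely reducible representation.
\end{lemma}

\begin{proof}
The trace fields are exactly the fraction fields of the images of the homomorphisms $\Q[X_n(\Gamma)]\to\C$. The dimension of a finitely generated $\Q$-algebra is the largest transcendence degree of a quotient that is a domain, and every such quotient embeds in $\C$.
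\end{proof}

\section{A direct proof of rigidity for Chevalley groups}\label{S:R}

In this section, $(\Phi,R)$ is any nice pair. Let $\fg$ be the Lie algebra of $G(K)$, with Cartan subalgebra $\ft$ and Chevalley root vectors $z_\alpha$. Thus $[z_\alpha,z_{-\alpha}]=h_\alpha$ is the coroot, and $[z_\alpha,z_\beta]=N_{\alpha\beta}z_{\alpha+\beta}$ if $\alpha+\beta\in\Phi$. The integer $|N_{\alpha\beta}|$ is $1$, $2$ or $3$; it is $1$ if $\Phi$ is simply laced, and can be $3$ only for $\mathsf{G}_2$. Hence it is invertible in $R$.

The Steinberg group $\St=\St(\Phi,R)$ has generators $x_\alpha(r)$, for $\alpha\in\Phi$ and $r\in R$, and relations
\begin{align}
x_\alpha(r)x_\alpha(t)&=x_\alpha(r+t),\label{E:R1}\\
[x_\alpha(r),x_\beta(t)]&=\prod_{\substack{i,j\geq 1\\ i\alpha+j\beta\in\Phi}}x_{i\alpha+j\beta}\bigl(N^{ij}_{\alpha\beta}\,r^it^j\bigr)\qquad(\alpha+\beta\neq 0).\label{E:R2}
\end{align}
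Here $[g,h]=ghg^{-1}h^{-1}$, the factors are ordered by increasing $i+j$, and the $N^{ij}_{\alpha\beta}$ are the integers in Chevalley's commutator formula, with $N^{11}_{\alpha\beta}=N_{\alpha\beta}$ (see \cite{St1}). The group $\St$ maps onto $G(R)^+$ by $x_\alpha(r)\mapsto e_\alpha(r)$, so representations of $G(R)^+$ may be regarded as representations of $\St$.

\begin{thm}\label{T:R}
Let $\rho\colon\St\to GL_n(K)$ be completely reducible. Then
$$
\rho(g)=\sigma(F(g))\,\eta(g)\qquad\text{for all } g\in\St,
$$
where
\begin{enumerate}
\item[(i)] $F\colon\St\to G(K)^k$ is induced by ring homomorphisms $f_1,\dots,f_k\colon R\to K$, with $0\leq k\leq n/d(\Phi)$;
\item[(ii)] $\sigma\colon G(K)^k\to GL_n(K)$ is a rational representation with injective differential;
\item[(iii)] $\eta\colon\St\to GL_n(K)$ is a representation whose image is finite and centralizes that of $\sigma$.
\end{enumerate}
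\end{thm}

We prepare the proof with four lemmas. Note first that {\it every root $\gamma$ is a sum $\alpha+\beta$ of two roots}. Indeed, as $\Phi$ is irreducible of rank at least $2$, there is a root $\alpha\neq\gamma$ with $(\alpha,\gamma)>0$, and then $\gamma-\alpha\in\Phi$. The summands are linearly independent and differ from $\pm\gamma$. Any two roots that are not opposite lie in a common positive system. In particular, $\gamma$ is positive and not simple for some positive system.

Given a positive system $\Phi^+$, let $U(\Phi^+)\subset\St$ be generated by the $x_\alpha(R)$ with $\alpha\in\Phi^+$. By (\ref{E:R2}), its filtration by height is a central series. So it is nilpotent, and is the product of its root subgroups.

\begin{lemma}\label{L:Gen}
{\rm (a)} For any root $\gamma$, the subgroups $x_\beta(R)$ with $\beta\neq\pm\gamma$ generate $\St$.

{\rm (b)} Each $U(\Phi^+)$ is generated by its simple root subgroups.

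{\rm (c)} Each $x_\gamma(R)$ lies in the commutator subgroup of some $U(\Phi^+)$. In particular, $\St$ is perfect.
\end{lemma}

\begin{proof}
If $\gamma=\alpha+\beta$, then (\ref{E:R2}) gives
\begin{equation}\label{E:Comm}
x_\gamma(r)\in[x_\alpha(N_{\alpha\beta}^{-1}r),x_\beta(1)]\cdot\bigl\langle x_{i\alpha+j\beta}(R) \mid i,j\geq 1,\ i+j>2\bigr\rangle .
\end{equation}
Neither $\gamma$ nor $-\gamma$ occurs on the right. Applying this to both $\gamma$ and $-\gamma$ proves (a).

A positive root that is not simple is a sum of two positive roots. By (\ref{E:Comm}) and descending induction on height, its root subgroup lies in the commutator subgroup of $U(\Phi^+)$. This proves (c). It also proves (b), because a set that generates a nilpotent group modulo its commutator subgroup generates the group.
\end{proof}

The next two proofs use Schur's theorem \cite[10.1.4]{Ro}: {\it a group whose center has finite index has finite commutator subgroup.}

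\begin{lemma}\label{L:Finite}
Let $H$ be a quotient of $\St$ in which the image $H_\beta$ of each root subgroup $x_\beta(R)$ is finite. Then $H$ is finite.
\end{lemma}

\begin{proof}
Fix $\Phi^+$. The images $U^\pm\subset H$ of $U(\pm\Phi^+)$ are finite. For a simple root $\alpha$, put
$$
L_\alpha=\langle H_\alpha,H_{-\alpha}\rangle,\qquad V_\alpha^\pm=\langle H_{\pm\beta}\mid\beta\in\Phi^+\setminus\{\alpha\}\rangle\subset U^\pm .
$$
By (\ref{E:R2}), $L_\alpha$ normalizes the finite groups $V_\alpha^+$ and $V_\alpha^-$, so a subgroup of finite index in $L_\alpha$ centralizes both. These two groups generate $H$ by Lemma \ref{L:Gen}(a). Hence $L_\alpha$ has finite image in $H/Z(H)$.

We now work in $H/Z(H)$, keeping the same letters for the images of these subgroups. Since the $L_\alpha$ are now finite, there is an $m$ such that $L_\alpha=(H_\alpha H_{-\alpha})^m$ for all simple $\alpha$. As $U^\pm=H_{\pm\alpha}V_\alpha^\pm$ and $L_\alpha$ normalizes $V_\alpha^\pm$, we have
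$$
(U^+U^-)^m=(H_\alpha H_{-\alpha})^m(V_\alpha^+V_\alpha^-)^m=L_\alpha\,(V_\alpha^+V_\alpha^-)^m .
$$
So the finite set $(U^+U^-)^m$ is stable under left multiplication by every $L_\alpha$. By Lemma \ref{L:Gen}(b), the $L_\alpha$ generate $H/Z(H)$, which is therefore finite. Since $H$ is perfect, Schur's theorem shows that $H$ is finite.
\end{proof}

We write $g=g_sg_u$ for the Jordan decomposition in $GL_n(K)$. The following lemma is classical.

\begin{lemma}\label{L:Jordan}
On a nilpotent subgroup $N\subset GL_n(K)$, the maps $g\mapsto g_s$ and $g\mapsto g_u$ are homomorphisms whose images centralize each other. The image of the first has finite commutator subgroup.
\end{lemma}

\begin{proof}
We may assume that $N$ is Zariski closed. Then $N^\circ=T\times W$, where $T$ and $W$ are the groups of semisimple and of unipotent elements of $N^\circ$ \cite[Theorem 10.6]{Bo}. In characteristic $0$, every unipotent element of $N$ lies in $N^\circ$, and an element of $N$ is semisimple exactly when some positive power of it lies in $T$. The torsion elements of the nilpotent group $N/T$ form a subgroup, so the semisimple elements of $N$ form a subgroup $D$.

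Let $s\in D$. Some iterate of the map $x\mapsto[s,x]$ is constant on $N$. Differentiating at $1$, we see that $\mathrm{Ad}\,s-1$ is nilpotent on the Lie algebra of $N$. It is also semisimple, hence zero, and so $s$ centralizes $N^\circ$. Thus $N=D\times W$. Moreover, $T=D\cap N^\circ$ is central of finite index in $D$, so $[D,D]$ is finite by Schur's theorem.
\end{proof}

\begin{lemma}\label{L:Lie}
Let $A$ be a commutative $K$-algebra. Suppose that a finite-dimensional semisimple Lie algebra $\fh$ is generated by the images of linear maps $Y_\alpha\colon A\to\fh$, $\alpha\in\Phi$, such that
\begin{equation}\label{E:Lie}
[Y_\alpha(a),Y_\beta(b)]=N_{\alpha\beta}Y_{\alpha+\beta}(ab)\qquad(\alpha+\beta\neq0),
\end{equation}
the right side being $0$ if $\alpha+\beta\notin\Phi$. Then there are $k\geq0$, $K$-algebra homomorphisms $f_1,\dots,f_k\colon A\to K$, and an isomorphism $\iota\colon\fg^k\to\fh$ such that
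$$
Y_\alpha(a)=\iota\bigl(f_1(a)z_\alpha,\dots,f_k(a)z_\alpha\bigr).
$$
\end{lemma}

\begin{proof}
We claim that for all roots $\alpha,\beta$,
\begin{equation}\label{E:Cartan}
\bigl[[Y_\alpha(a),Y_{-\alpha}(b)],Y_\beta(c)\bigr]=\beta(h_\alpha)Y_\beta(abc).
\end{equation}
If $\beta\neq\pm\alpha$, the Jacobi identity and (\ref{E:Lie}) express the left side as a constant times $Y_\beta(abc)$. The same computation in $\fg$ shows that the constant is $\beta(h_\alpha)$. If $\beta=\pm\alpha$, write $\beta=\beta'+\beta''$ with roots $\beta',\beta''\neq\pm\alpha$. Then (\ref{E:Cartan}) follows from the first case by applying the Leibniz rule to $Y_\beta(c)=N_{\beta'\beta''}^{-1}[Y_{\beta'}(c),Y_{\beta''}(1)]$.

Extend each root to an $A$-linear map $\ft\otimes A\to A$. The $h_\alpha$ span $\ft$, so by (\ref{E:Cartan}), for every $w\in\ft\otimes A$ there is an element $\varphi(w)\in\fh$ with
$$
[\varphi(w),Y_\beta(c)]=Y_\beta(\beta(w)c)\qquad\text{for all }\beta\in\Phi,\ c\in A.
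$$
It is unique because $\fh$ has trivial center. Consequently $\varphi$ is linear, and $\varphi(h_\alpha\otimes ab)=[Y_\alpha(a),Y_{-\alpha}(b)]$. Also $[\varphi(w),\varphi(w')]=0$, since this element commutes with every $Y_\beta(c)$. Setting $\varphi(z_\alpha\otimes a)=Y_\alpha(a)$, we therefore obtain a surjective homomorphism of Lie algebras $\varphi\colon\fg\otimes A\to\fh$.

The kernel of $\varphi$ is stable under $\mathrm{ad}\,\fg\otimes 1$, hence under $\mathrm{End}(\fg)\otimes1$ by Burnside's theorem. So it has the form $\fg\otimes I$, and $I$ is an ideal because $[\fg,\fg]=\fg$. Thus $\fh\simeq\fg\otimes(A/I)$. The algebra $A/I$ is finite-dimensional. It is reduced, since a nonzero nilpotent ideal in it would give one in $\fh$. Hence $A/I\simeq K^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:R}]
Let $s_\alpha(r)$ and $u_\alpha(r)$ be the semisimple and unipotent parts of $\rho(x_\alpha(r))$. Each of the relations (\ref{E:R1}), (\ref{E:R2}) takes place within one of the nilpotent groups $U(\Phi^+)$. By Lemma \ref{L:Jordan}, the assignments
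$$
\eta(x_\alpha(r))=s_\alpha(r),\qquad \mu(x_\alpha(r))=u_\alpha(r)
$$
therefore define representations of $\St$, and $s_\alpha(r)$ commutes with $u_\beta(t)$ whenever $\beta\neq-\alpha$. By Lemma \ref{L:Gen}(a), $s_\alpha(r)$ then commutes with all of $\mu(\St)$. It follows that $\rho(g)=\mu(g)\eta(g)$ for all $g$. Each group $s_\gamma(R)$ is finite by Lemmas \ref{L:Gen}(c) and \ref{L:Jordan}, so $\eta$ has finite image by Lemma \ref{L:Finite}.

Put $Y_\alpha(r)=\log u_\alpha(r)$. This nilpotent matrix is additive in $r$, so $Y_\alpha$ extends to a linear map on $A=R\otimes_\Z K$. Apply $\mu$ to (\ref{E:R2}) with $r,t$ replaced by $pr,qt$, where $p,q\in\Z$. Both sides become polynomials in $p$ and $q$, and comparing the coefficients of $pq$ gives (\ref{E:Lie}). Let $\fh\subset\mathfrak{gl}_n(K)$ be the Lie algebra generated by the $Y_\alpha(A)$. It is centralized by $\eta(\St)$, and it is perfect because each of its generators is a bracket.

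We show that the radical $\fr$ of $\fh$ is zero. Since $\fr\subset[\fh,\fh]$, it annihilates every finite-dimensional irreducible $\fh$-module \cite[Ch.~I, \S5.3, Theorem 1]{Bou}. Let $V\subset K^n$ be an irreducible subrepresentation of $\rho$. It is stable under $Y_\alpha(r)$ and $s_\alpha(r)$, which are polynomials in $\rho(x_\alpha(r))$. So $V$ is an $\fh$-module, and $V_0=\{v\in V\mid\fr v=0\}$ is nonzero. Now $V_0$ is stable under $\fh$, hence under $u_\alpha(r)=\exp Y_\alpha(r)$, and it is also stable under $s_\alpha(r)$. Therefore $V_0=V$. As $\rho$ is completely reducible, $\fr=0$.

Lemma \ref{L:Lie} now provides $f_1,\dots,f_k$ and $\iota\colon\fg^k\to\fh$. Since $G$ is simply connected, $\iota$ is the differential of a rational representation $\sigma$ of $G(K)^k$, and
$$
\sigma\bigl(e_\alpha(f_1(r)),\dots,e_\alpha(f_k(r))\bigr)=\exp Y_\alpha(r)=u_\alpha(r).
$$
Thus $\mu=\sigma\circ F$. The group $\eta(\St)$ centralizes $\fh$, hence the image of $\sigma$.

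It remains to bound $k$. Write $d=d(\Phi)$. Each of the $k$ factors acts nontrivially on some irreducible summand of $\sigma$. Such a summand is a tensor product of irreducible representations of the factors, so if $j\geq1$ factors act nontrivially on it, its dimension is at least $d^j\geq jd$. Adding over the summands gives $n\geq kd$.
\end{proof}

\section{Proof of Theorem 1}\label{S:1}

This section is independent of \S\ref{S:R}. Consider the map
$$
X_m(\Gamma)\times X_n(\Gamma)\longrightarrow X_{m+n}(\Gamma),\qquad([\rho],[\rho'])\mapsto[\rho\oplus\rho'],
$$
where $\rho$ and $\rho'$ are completely reducible. It is regular, because $\tau_\gamma([\rho\oplus\rho'])=\tau_\gamma([\rho])+\tau_\gamma([\rho'])$. Its fibers are finite, because by the Jordan--H\"older theorem a completely reducible representation has only finitely many direct summands up to equivalence. Comparing dimensions, we get
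$$
\varkappa(\Gamma,m)+\varkappa(\Gamma,n)\leq\varkappa(\Gamma,m+n).
$$
Every $X_n(\Gamma)$ contains the trivial representation, so all these dimensions are nonnegative. If $\varkappa(\Gamma,m)\geq1$, it follows that for every $n\geq 1$,
\begin{equation}\label{E:Lower}
\varkappa(\Gamma,n)\geq\lfloor n/m\rfloor\,\varkappa(\Gamma,m)\geq n/m-1 .
\end{equation}
This proves Theorem \ref{T:1}. \hfill$\Box$

\begin{remark}
By Fekete's lemma, Theorem \ref{T:1} also shows that $\varkappa(\Gamma,n)/n$ converges, in $[0,\infty]$, to its supremum. The limit is zero exactly when $\Gamma$ is $SS$-rigid.
\end{remark}

\section{Proof of Theorem 2}\label{S:2}

We take $K=\C$ and use Lemma \ref{L:Trace}. Write $\delta=\delta(R)$ and $d=d(\Phi)$. For any ring homomorphism $f\colon R\to\C$, the field $\Q(f(R))$ has transcendence degree at most $\delta$. Recall also that every rational representation of the split group $G^k$ can be realized over $\Q$.

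Let $\rho\colon\Gamma\to GL_n(\C)$ be completely reducible, and decompose it as in Theorem \ref{T:R}. Fix $g\in\St$. The eigenvalues $\zeta$ of $\eta(g)$ are roots of unity, and its eigenspaces decompose $\sigma$ into subrepresentations $\sigma_\zeta$. Hence
$$
\tr\rho(g)=\sum_\zeta\zeta\cdot\tr\sigma_\zeta(F(g))\ \in\ \overline{\Q}\bigl(f_1(R),\dots,f_k(R)\bigr).
$$
The field on the right has transcendence degree at most $k\delta\leq\delta\lfloor n/d\rfloor$. This proves that $\varkappa(\Gamma,n)\leq\delta\lfloor n/d\rfloor$.

For the reverse inequality we may assume that $\delta>0$, and by (\ref{E:Lower}) it is enough to show that $\varkappa(\Gamma,d)\geq\delta$. Choose $f\colon R\to\C$ such that $\Q(f(R))$ has transcendence degree $\delta$, and let $F\colon\Gamma\to G(\C)$ be the induced homomorphism. Choose also a root $\alpha$ and a nontrivial $d$-dimensional rational representation $\sigma$ of $G(\C)$. In the copy of $SL_2$ attached to $\alpha$, the element $e_\alpha(t)e_{-\alpha}(1)$ has trace $2+t$. The character of a nontrivial rational representation of $SL_2$ is a nonconstant polynomial in the trace, with integer coefficients. So
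$$
P(t)=\tr\sigma\bigl(e_\alpha(t)e_{-\alpha}(1)\bigr)
$$
is a nonconstant element of $\Z[t]$. The trace field of $\sigma\circ F$ contains $P(f(r))$ for every $r\in R$. Thus $f(R)$ is algebraic over this field, and $\varkappa(\Gamma,d)\geq\delta$. \hfill$\Box$

\section{Proof of Theorem 3}\label{S:3}

Let $r_1,\dots,r_\ell$ generate the $\Q$-algebra $\Q[S]$, and put
$$
R=\Z[\tfrac16,r_1,\dots,r_\ell]\subset\Q[S],\qquad G=Sp_4,\qquad\Gamma=G(R)^+\subset GL_4(R).
$$
The pair $(\mathsf{C}_2,R)$ is nice, and $\Gamma$ is finitely generated with property (T) by \cite{EJK}. Since $R\otimes_\Z\Q=\Q[S]$, the ring homomorphisms $R\to K$ are exactly the evaluations at the points $s\in S(K)$. Let $F_s\colon\Gamma\to GL_4(K)$ be the representation that evaluates the matrix entries at $s$.

\begin{lemma}\label{L:Four}
Every nontrivial completely reducible representation $\rho\colon\Gamma\to GL_4(K)$ is equivalent to some $F_s$.
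\end{lemma}

\begin{proof}
By Weyl's formula, the irreducible representation of $Sp_4(K)$ with highest weight $a\omega_1+b\omega_2$ has dimension $\frac16(a+1)(b+1)(a+b+2)(a+2b+3)$. So the standard representation is the only nontrivial one of dimension at most $4$, and in Theorem \ref{T:R} we have $k\leq1$.

Suppose that $k=1$. Then $\sigma$ is equivalent to the standard representation, and $\eta$ takes scalar values by Schur's lemma. As $\St$ is perfect, $\eta$ is trivial. Hence $\rho$ is equivalent to some $F_s$.

Suppose that $k=0$, so that $\rho$ has finite image. Since $6R=R$, each $\rho(x_\alpha(R))$ has order prime to $6$. The same is then true of each of the finite nilpotent groups $\rho(U(\Phi^+))$. The degrees of the irreducible representations of a finite group divide its order, so $K^4$ is a sum of one-dimensional representations of $\rho(U(\Phi^+))$, and this group is abelian. By Lemma \ref{L:Gen}(c), $\rho$ is trivial, contrary to assumption.
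\end{proof}

Define $\theta\colon S\to X_4(\Gamma)$ by $\theta(s)=[F_s]$. For $\gamma\in\Gamma$, the function $\tau_\gamma\circ\theta$ is the element $\tr\gamma$ of $R\subset\Q[S]$. Hence $\theta$ is regular and defined over $\Q$.

Let $\alpha$ be a long root. The corresponding $SL_2\subset Sp_4$ acts in the standard way on a hyperbolic plane and trivially on its orthogonal complement, so
$$
\tr\bigl(e_\alpha(r)e_{-\alpha}(1)\bigr)=4+r\qquad\text{for all } r\in R.
$$
Taking $r=r_1,\dots,r_\ell$, we see that $\theta^*\colon\Q[X_4(\Gamma)]\to\Q[S]$ is surjective. Thus $\theta$ is a closed embedding over $\Q$. Taking $r=1$, we see that its image does not contain $[\rho_0]$. By Lemma \ref{L:Four}, the image contains every other point of $X_4(\Gamma)$. Therefore $\theta$ is a biregular isomorphism of $S$ onto $X_4(\Gamma)\setminus\{[\rho_0]\}$, defined over $\Q$. \hfill$\Box$

\end{document}
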